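\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wv}{\lfloor v\rceil}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dom}{\operatorname{Dom}}

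\title[A short proof of the fractional fluid limit]{A short proof of the
fractional fluid limit for transport equations with several invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82C40, 35R11, 76P05}
\keywords{kinetic theory; heavy tails; fractional diffusion;
Stokes--Fourier system; moments method}

\begin{document}

\begin{abstract}
We give a short proof of the macroscopic limit theorem of Bouin, Kanzler and
Mouhot [arXiv, 2024] for linear kinetic equations that conserve mass, momentum
and energy and whose equilibrium may have a heavy tail. No eigenvalue problem is
solved. In the fractional regime we use the explicit test function of Mellet
[Indiana Univ.\ Math.\ J., 2010]. Its normalised distance to a collision
invariant is carried by large velocities, so the compact part of the collision
operator does not see it, and a single scalar integral remains to be computed.
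The proof needs no assumption on fluid modes, no amplitude estimates and no
preparation of the data, and it gives the fractional diffusion coefficient
explicitly. We also point out two corrections that the original statement
requires.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intro}

A \emph{linear transport equation} $\pa_tf+v\cdot\nabla_xf=\mathcal Lf$ describes
particles with position $x\in\R^3$ and velocity $v\in\R^3$ that move freely
between collisions. The collisions drive the velocities towards an equilibrium
$\cM(v)$, and on large scales only the conserved quantities survive. When these
are mass, momentum and energy, one expects a Stokes--Fourier system, in which
heat conduction becomes fractional if $\cM$ decays slowly. We work with
$h=f/\cM$ and $Lh=\cM^{-1}\mathcal L(\cM h)$, and with parameters
\[
  \alpha>5,\qquad \beta>-1,\qquad \alpha\neq6+\beta,\qquad\lambda>0 .
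\]
In particular $\alpha+\beta>4$. The notation is as follows.
\begin{itemize}
\item We set $\wv=\sqrt{1+|v|^2}$. The complex space
  $X_k=L^2(\wv^k\cM\dd v)$ has norm $\|\cdot\|_k$, and $\|\cdot\|=\|\cdot\|_0$.
\item We write $\la g,h\ra=\int g\bar h\cM\dd v$ whenever the integral converges
  absolutely. This pairing makes $X_\beta$ the dual of $X_{-\beta}$, and
  adjoints are taken with respect to it.
\item The collision invariants form the space
  $\cN=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$, and $\cP$ is the orthogonal
  projection of $X_{-\beta}$ onto $\cN$.
\item A hat denotes the Fourier transform in $x$, with dual variable $\xi$. The
  operator $(-\Delta)^{\zeta/2}$ has symbol $|\xi|^\zeta$.
\end{itemize}

\begin{hypothesis}[Equilibria]\label{h:M}
The function $\cM$ is positive, continuous and radial. Either
$|v|^{3+\alpha}\cM(v)\to c_0\in(0,\infty)$ as $|v|\to\infty$, or $\cM$ decays
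faster than every power of $|v|$, in which case we set $\alpha=+\infty$.
\end{hypothesis}

A polynomial of degree $n$ thus lies in $X_k$ if $2n+k<\alpha$. In particular
$\cN\subset X_0\cap X_{-\beta}$.

\begin{hypothesis}[Weighted coercivity]\label{h:L}
The operator $L$ is real, closed and densely defined from $X_{-\beta}$ to
$X_\beta$, and it commutes with rotations. It vanishes on $\cN$ and satisfies
\[
  -\re\la Lh,h\ra\geq\lambda\|h-\cP h\|_{-\beta}^2,\qquad h\in\Dom(L).
\]
These last two properties also hold for $L^*$.
\end{hypothesis}

The next hypothesis is used only in the fractional regime.

\begin{hypothesis}[Decomposition]\label{h:K}
One has $L=K-\nu$, where $K:X_{-\beta}\to X_\beta$ is compact and $\nu$ is a
positive continuous function with $|v|^\beta\nu(v)\to\nu_\infty\in(0,\infty)$ as
$|v|\to\infty$.
\end{hypothesis}

For $0<\ve\leq1$ the rescaled equation is
\begin{equation}\label{e:kin}
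  \ve^\zeta\pa_th_\ve+\ve v\cdot\nabla_xh_\ve=Lh_\ve,\qquad
  h_\ve(0)=h_{\ve,I},\qquad
  \zeta:=\begin{cases}
    \dfrac{\alpha+\beta-4}{1+\beta}&\text{if }\alpha<6+\beta,\\[2mm]
    2&\text{if }\alpha>6+\beta .
  \end{cases}
\end{equation}
In the first case $1<\zeta<2$. By a \emph{solution} we mean a weak solution with
the energy inequality. Precisely, $h_\ve$ belongs to
$L^\infty_tL^2_xX_0\cap L^2_tL^2_xX_{-\beta}$ on bounded time intervals,
\begin{equation}\label{e:energy}
  \|h_\ve(t)\|_{L^2_xX_0}^2
  +\frac{2\lambda}{\ve^\zeta}\int_0^t\|h_\ve-\cP h_\ve\|_{L^2_xX_{-\beta}}^2\dd s
  \leq\|h_{\ve,I}\|_{L^2_xX_0}^2 ,
\end{equation}
and for almost every $\xi$
\begin{equation}\label{e:weak}
  \ve^\zeta\ddt\la\hat h_\ve,\psi\ra
  =\la\hat h_\ve,\,L^*\psi+i\ve(v\cdot\xi)\psi\ra,\qquad
  \la\hat h_\ve,\psi\ra\big|_{t=0}=\la\hat h_{\ve,I},\psi\ra .
\end{equation}
Here $\psi$ is any \emph{admissible} function, meaning that the terms make sense:
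$\psi\in X_0\cap\Dom(L^*)$ and $(v\cdot\xi)\psi\in X_0+X_\beta$. If $L$ is
unbounded, we require the compactly supported elements of $\Dom(L^*)$ to form a
core for $L^*$, so that \eqref{e:weak} does express \eqref{e:kin}.

If $L:X_{-\beta}\to X_\beta$ is bounded, as under Hypothesis~\ref{h:K}, this
requirement is automatic, and every distributional solution in the above class is
a solution in our sense. Indeed, for almost every $(\xi,v)$ the function
$\hat h_\ve$ then solves the ordinary differential equation
$\ve^\zeta\pa_t\hat h_\ve+i\ve(v\cdot\xi)\hat h_\ve=L\hat h_\ve$. Integrating it
against $\bar\psi\cM$ gives \eqref{e:weak}. Integrating its consequence
$\ve^\zeta\pa_t|\hat h_\ve|^2=2\re\big(\overline{\hat h_\ve}\,L\hat h_\ve\big)$
gives \eqref{e:energy}.

Finally, let
\begin{equation}\label{e:phi0}
  \phi_0(v):=\frac{|v|^2-b}{2},\qquad
  b:=\frac{\int|v|^4\cM\dd v}{\int|v|^2\cM\dd v},\qquad
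  \text{so that}\quad\la\phi_0,|v|^2\ra=0,
\end{equation}
and let $\mathbb P$ be the Leray projection onto divergence-free fields.

\begin{theorem}[Macroscopic limit]\label{t:main}
Assume Hypotheses~\ref{h:M} and~\ref{h:L}, and also Hypothesis~\ref{h:K} if
$\alpha<6+\beta$. Let $h_\ve$ be solutions of \eqref{e:kin} with
$h_{\ve,I}\rightharpoonup h_I$ weakly in $L^2_xX_0$. Then for every $T>0$, as
$\ve\to0$,
\[
  h_\ve\rightharpoonup v\cdot m+\frac{|v|^2-b}{2}\,\theta
  \qquad\text{weakly in }L^2\big([0,T];L^2_xL^2_v(\wv^{-\beta}\cM)\big).
\]
The limit is determined by
\begin{equation}\label{e:init}
  \nabla\cdot m=0,\qquad
  m(0)=m_I:=\frac{\mathbb P\la h_I,v\ra}{\|v_1\|^2},\qquad
  \theta(0)=\theta_I:=\frac{\la h_I,\phi_0\ra}{\|\phi_0\|^2},
\end{equation}
together with the following equations.
\begin{itemize}
\item If $\alpha<6+\beta$, then
  $\pa_t\theta=-\kappa_1(-\Delta)^{\zeta/2}\theta$ and $\pa_tm=0$.
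\item If $\alpha>6+\beta$, then $\pa_t\theta=\kappa_2\Delta\theta$ and
  $\pa_tm=\mu\Delta m$.
\end{itemize}
The constants $\kappa_1,\kappa_2,\mu$ are positive and are given by
\eqref{e:k1} and \eqref{e:k2}.
\end{theorem}

This is the theorem of Bouin, Kanzler and Mouhot \cite[Theorem~1.1]{BKM}, with
the two corrections explained in Remark~\ref{r:corr}.

\begin{remark}[Comparison of the statements]
Hypothesis~\ref{h:M} contains Hypothesis~1 of \cite{BKM}. Hypothesis~\ref{h:L}
is their Hypothesis~2, written for $L$ rather than for
$\tilde L=\wv^{\beta/2}L\wv^{\beta/2}$. We have made explicit the coercivity of
$L^*$ and the reality of $L$, which are used in \cite[Sections~3.3 and~4]{BKM}.
Their Hypothesis~4, that $\tilde L+1$ is compact, is Hypothesis~\ref{h:K} with
$\nu=\wv^{-\beta}$. We use neither their Hypothesis~3 (amplitude estimates) nor
their Hypothesis~5 (bounds and convergence of the fluid modes).

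The time scale $\ve^\zeta$ is the one chosen in \cite[Section~5.3]{BKM}. The
well-prepared data considered there are covered, since they converge at $t=0$ and
are taken bounded in $L^2_xX_0$ in \cite[Section~5.1]{BKM}. The convergence above
implies the one stated there, which has $H^{-\zeta}_x$ in place of $L^2_x$. The
momentum equations of \cite{BKM} hold with pressure $p=0$ and diffusion matrix
$A=\mu\,\mathrm{Id}$.
\end{remark}

\begin{remark}[Two corrections]\label{r:corr}
(i) The decomposition is a standing assumption of \cite{BKM} and is used in the
proof of both regimes, but the theorem there lists only Hypotheses~1--3. With
these three alone the fractional statement is false; see
Section~\ref{s:example}.

(ii) If the limit is written as $\rho+v\cdot m+\frac{|v|^2-3}{2}\theta$, then
$\rho+\frac{b-3}{2}\theta=0$. For $b=5$ we obtain the profile
$\frac{|v|^2-5}{2}$ and the Boussinesq relation $\rho+\theta=0$ printed in
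\cite{BKM}. However, that paper normalises the moments of $\wv^{-\beta}\cM$
rather than those of $\cM$, which guarantees $b=5$ only when $\beta=0$. In
general $5$ has to be replaced by $b$. This is forced by the conservation of
momentum, in which no weight appears; see Section~\ref{ss:constraints}.
\end{remark}

For rapidly decaying equilibria, fluid limits are classically derived either from
the spectrum of the generator, as in Ellis and Pinsky \cite{EP} and more recently
Gervais and Lods \cite{GL}, or from the conservation laws, as in Bardos, Golse
and Levermore \cite{BGL}. For heavy tails and a single invariant, fractional
diffusion was obtained by Mellet, Mischler and Mouhot \cite{MMM} with the
Laplace--Fourier transform, and by Jara, Komorowski and Olla \cite{JKO} with
probabilistic tools. Mellet \cite{Mel} then introduced a moments method, and
Bouin and Mouhot \cite{BM} a general spectral method. Ca\~nizo, Mischler and
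Tassi \cite{CMT} recently proved estimates uniform in time for several explicit
operators.

With several invariants, Hittmeir and Merino-Aceituno \cite{HM} applied Mellet's
method to a BGK operator, under the additional condition $\alpha+2\beta>4$ in our
notation. General operators were treated in \cite{BKM} by constructing five
branches of eigenfunctions and estimating their eigenvalues.

Our proof is closest to \cite{HM}, and most of its ingredients are known. The
test function \eqref{e:test} is the Fourier form of the one in \cite{Mel,HM}. The
rescaling in Section~\ref{s:scaling} follows \cite{MMM}. The choice of moments
and the treatment of the diffusive regime follow the classical scheme of
\cite{BGL}. What we add is the weak convergence argument of
Section~\ref{s:test}. It removes the action of $K$ on the microscopic part of the
solution, a term that is absent from the BGK model, and so makes the spectral
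analysis unnecessary. The underlying principle, that the collision frequency
dominates a compact gain term in anomalous transport, is familiar from the work
of Lukkarinen and Spohn \cite{LS} and of Mellet and Merino-Aceituno \cite{MM} on
the FPU-$\beta$ chain.

Section~\ref{s:strategy} states the two propositions needed in the fractional
regime. They are proved in Sections~\ref{s:scaling} and~\ref{s:test}.
Section~\ref{s:conv} passes to the limit in both regimes, and
Section~\ref{s:example} contains the counterexample announced above.

\section{Strategy of the proof of Theorem~\ref{t:main}}\label{s:strategy}

If $\psi$ in \eqref{e:weak} is a collision invariant, the macroscopic part of
$h_\ve$ produces a flux of size $\ve^{1-\zeta}$. We derive evolution equations
only for the invariants whose singular flux vanishes, so acoustic waves never
have to be described. For $\xi\neq0$ these invariants form the space
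\[
  \cN_\xi:=\{v\cdot m+\theta\phi_0\;:\;m\in\C^3,\ \xi\cdot m=0,\ \theta\in\C\}.
\]

\begin{lemma}\label{l:flux}
Let $\xi\neq0$ and $\phi\in\cN$. If $\phi\in\cN_\xi$, then
$\la(v\cdot\xi)\phi,w\ra=0$ for all $w\in\cN$. Conversely, if this holds for
$w\in\{1,v_1,v_2,v_3\}$, then $\phi\in\cN_\xi$.
\end{lemma}

\begin{proof}
The integrals converge because $\alpha>5$. Write
$\phi=c+v\cdot m+\theta\phi_0$. Since $\cM$ is radial, \eqref{e:phi0} gives
\[
  \la(v\cdot\xi)\phi,v_j\ra=c\,\xi_j\|v_1\|^2,\qquad
  \la(v\cdot\xi)\phi,w\ra=(\xi\cdot m)\la v_1^2,w\ra
  \quad\text{for }w\in\{1,|v|^2\}.\qedhere
\]
\end{proof}

When $\alpha>6+\beta$, the elements of $\cN_\xi$ can be used directly as test
functions. When $\alpha<6+\beta$, the heat flux $v\phi_0$ is no longer in
$X_\beta$, and they have to be damped at large velocities. The effect of this
damping is measured by the integral
\[
  J_\ve(\xi,q):=\ve^{-\zeta}\int_{\R^3}
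  \frac{\ve^2(v\cdot\xi)^2}{\nu+i\ve v\cdot\xi}\,q(v)\cM\dd v .
\]
In the next two propositions we assume $\alpha<6+\beta$ and
Hypotheses~\ref{h:M}--\ref{h:K}.

\begin{proposition}[Scaling of the tail integral]\label{p:scaling}
Let $q$ be the sum of $q_4|v|^4$, with $q_4\in\C$, and a polynomial of degree at
most three. Then $J_\ve(\xi,q)\to\kappa_*q_4|\xi|^\zeta$ as $\ve\to0$, where
\begin{equation}\label{e:kstar}
  \kappa_*:=c_0\,\nu_\infty^{1-\zeta}\int_{\R^3}
  \frac{u_1^2\,|u|^{1+\beta-\alpha}}{1+u_1^2|u|^{2\beta}}\dd u\in(0,\infty).
\end{equation}
Moreover, $J_\ve(\xi,q)$ is bounded uniformly in $\ve$ for $(\xi,q)$ in bounded
sets.
\end{proposition}

For $w\in\cN$, let $\theta_w$ be the coefficient of $|v|^2/2$ in $w$.

\begin{proposition}[Construction of the test functions]\label{p:test}
For $\xi\neq0$ and $\phi\in\cN_\xi$, set
\begin{equation}\label{e:test}
  \phi_\ve:=\frac{\nu}{\nu-i\ve v\cdot\xi}\,\phi,\qquad
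  S_\ve:=L^*\phi_\ve+i\ve(v\cdot\xi)\phi_\ve .
\end{equation}
Then $\phi_\ve$ is admissible and, as $\ve\to0$,
\begin{enumerate}
\item[(a)] $\|\phi_\ve-\phi\|\to0$;
\item[(b)] $\ve^{-\zeta}\la w,S_\ve\ra\to
  -\frac14\kappa_*|\xi|^\zeta\theta_w\overline{\theta_\phi}$ for every $w\in\cN$;
\item[(c)] $\ve^{-\zeta/2}\|S_\ve\|_\beta\to0$.
\end{enumerate}
The three quantities are bounded uniformly in $\ve$ for $(\xi,\phi,w)$ in bounded
sets.
\end{proposition}

Property (b) produces the fractional Laplacian. Property (c) eliminates the
microscopic part $h_\ve-\cP h_\ve$, which is of size $\ve^{\zeta/2}$ by
\eqref{e:energy}.

\section{Scaling of the tail integral (Proof of
Proposition~\ref{p:scaling})}\label{s:scaling}

The ball $|v|\leq1$ contributes $O(\ve^{2-\zeta}|\xi|^2)$ to $J_\ve$. Outside it
we put $v=Ru$ with $R=\ve^{-1/(1+\beta)}$. Since $\ve R=R^{-\beta}$ and
$\ve^{-\zeta}=R^{\alpha+\beta-4}$, the remaining part of $J_\ve$ equals
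\[
  \int_{|u|>1/R}\frac{(u\cdot\xi)^2}{R^\beta\nu(Ru)+iu\cdot\xi}\;
  \frac{q(Ru)}{R^4}\;R^{3+\alpha}\cM(Ru)\dd u .
\]
On this domain $R^\beta\nu(Ru)\gtrsim|u|^{-\beta}$, and the product of the last
two factors is $O(|u|^{1-\alpha})$. Keeping either the real or the imaginary part
of the denominator, we bound the integrand by
\[
  C\min\big\{|\xi|^2|u|^{3+\beta-\alpha},\ |\xi|\,|u|^{2-\alpha}\big\}.
\]
This function is integrable near $0$ because $\alpha<6+\beta$, and near infinity
because $\alpha>5$. The uniform bound follows, and dominated convergence gives
\[
  J_\ve(\xi,q)\longrightarrow c_0q_4\int_{\R^3}
  \frac{(u\cdot\xi)^2\,|u|^{1-\alpha}}{\nu_\infty|u|^{-\beta}+iu\cdot\xi}\dd u .
\]
The imaginary part of the last integrand is odd in $u$. In the real part, for
$\xi\neq0$, we rotate $\xi$ onto the first axis and replace $u$ by
$(\nu_\infty/|\xi|)^{1/(1+\beta)}u$. The result is $\kappa_*q_4|\xi|^\zeta$.
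\qed

\section{Construction of the test functions (Proof of
Proposition~\ref{p:test})}\label{s:test}

Write $a=\ve v\cdot\xi$, and note that $\nu$ is comparable to $\wv^{-\beta}$. We
have $|\phi_\ve|\leq|\phi|$ and $|a\phi_\ve|\leq\nu|\phi|\in X_\beta$. Hence
$\phi_\ve$ is admissible, and (a) follows by dominated convergence.

Since $L$ and $L^*$ vanish on $\cN$, we have $Kw=K^*w=\nu w$ for $w\in\cN$.
Therefore $(\nu-ia)\phi_\ve=K^*\phi$, and
\[
  S_\ve=K^*r_\ve,\qquad r_\ve:=\phi_\ve-\phi=\frac{ia}{\nu-ia}\,\phi .
\]
For $w\in\cN$ this gives
\[
  \la w,S_\ve\ra=\la\nu w,r_\ve\ra
  =\int_{\R^3}\Big(-ia-\frac{a^2}{\nu+ia}\Big)w\bar\phi\,\cM\dd v
  =-\ve^\zeta J_\ve(\xi,w\bar\phi),
\]
because the term $-ia$ integrates to zero by Lemma~\ref{l:flux}. The quartic part
of $w\bar\phi$ is $\frac14\theta_w\overline{\theta_\phi}|v|^4$, so
Proposition~\ref{p:scaling} yields (b).

The same integral controls the size of $r_\ve$:
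\[
  \int_{\R^3}\nu|r_\ve|^2\cM\dd v
  =\int_{\R^3}\frac{\nu a^2}{\nu^2+a^2}|\phi|^2\cM\dd v
  =\ve^\zeta\re J_\ve(\xi,|\phi|^2).
\]
Thus $\ve^{-\zeta/2}r_\ve$ is bounded in $X_{-\beta}$. On every ball in $v$ it is
uniformly $O(\ve^{1-\zeta/2})$, and $\zeta<2$. It therefore converges
\emph{weakly} to zero in $X_{-\beta}$. As $K^*$ is compact,
$\ve^{-\zeta/2}K^*r_\ve$ converges \emph{strongly} to zero in $X_\beta$, which is
(c). The uniform bounds follow from $|\phi_\ve|\leq|\phi|$ and the uniform bound
on $J_\ve$. \qed

\section{Convergence}\label{s:conv}

\subsection{The energy estimate}

Fix $T>0$, let $Y_k=L^2([0,T];L^2_xX_k)$, and define $g_\ve$ by
\[
  h_\ve=\cP h_\ve+\ve^{\zeta/2}g_\ve .
\]
Consider any sequence $\ve\to0$. The data converge weakly, so they are bounded.
By \eqref{e:energy}, $h_\ve$ is bounded in $Y_0$ and $g_\ve$ is bounded in
$Y_{-\beta}$. All norms on $\cN$ are equivalent, hence
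\[
  \|\cP h_\ve\|_{-\beta}\lesssim\|\mathbf 1_{|v|\leq1}\cP h_\ve\|
  \lesssim\|h_\ve\|+\|g_\ve\|_{-\beta},
\]
and $\cP h_\ve$ is also bounded in $Y_{-\beta}$. Along a subsequence,
\[
  \cP h_\ve\rightharpoonup h\ \text{ and }\ g_\ve\rightharpoonup g
  \ \text{ in }Y_{-\beta},\qquad
  h_\ve\rightharpoonup h\ \text{ in }Y_{-\beta}\text{ and in }Y_0,
\]
where $h$ takes values in $\cN$ and $\cP g=0$. By Plancherel's theorem the same
holds for the Fourier transforms.

All limits in \eqref{e:weak} will be taken in the weak sense. That is, we
multiply by a function $\chi(t,\xi)$ in $C_c^\infty([0,T)\times\R^3)$, integrate,
and move the time derivative onto $\chi$. This also keeps track of the initial
value.

\subsection{Incompressibility and the Boussinesq relation}\label{ss:constraints}

The functions $w\in\{1,v_1,v_2,v_3\}$ are admissible, since
$(v\cdot\xi)w\in X_0$. They give the conservation of mass and momentum,
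\[
  \ve^{\zeta-1}\ddt\la\hat h_\ve,w\ra=-i\la\hat h_\ve,(v\cdot\xi)w\ra .
\]
As $\zeta>1$, the limit is $\la(v\cdot\xi)\hat h,w\ra=0$. By Lemma~\ref{l:flux},
$\hat h(t,\xi)\in\cN_\xi$ almost everywhere. In other words,
\[
  h=v\cdot m+\theta\phi_0,\qquad\nabla\cdot m=0 .
\]

\subsection{Derivation of the macroscopic dynamics}

Let $e_1,e_2,e_3$ be the canonical basis of $\R^3$. From now on $\phi$ is either
$\phi_0$ or one of the functions $v\cdot(\xi\times e_j)$. These span $\cN_\xi$
and depend polynomially on $\xi$. They recover $\theta$ and $m$, since
$\xi\cdot\hat m=0$ and
\[
  \la\hat h,\phi_0\ra=\|\phi_0\|^2\,\hat\theta,\qquad
  \la\hat h,v\cdot(\xi\times e_j)\ra=\|v_1\|^2\,\hat m\cdot(\xi\times e_j).
\]
In each regime we obtain an equation for $\la\hat h,\phi\ra$ with initial value
$\la\hat h_I,\phi\ra$. These initial values amount to \eqref{e:init}.

\subsubsection{The regime $\alpha<6+\beta$}

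With $\psi=\phi_\ve$, equation \eqref{e:weak} reads
\[
  \ddt\la\hat h_\ve,\phi_\ve\ra
  =\ve^{-\zeta}\la\cP\hat h_\ve,S_\ve\ra+\la\hat g_\ve,\ve^{-\zeta/2}S_\ve\ra .
\]
By dominated convergence, the three limits of Proposition~\ref{p:test} hold in
$L^2_{\rm loc}(\mathrm d\xi)$. Expand $\cP\hat h_\ve$ in a fixed basis of $\cN$.
Every term, including the initial one, is then the pairing of a weakly convergent
sequence with a strongly convergent one. Hence
\[
  \ddt\la\hat h,\phi\ra=-\frac{\kappa_*}{4}|\xi|^\zeta\,\theta_\phi\,\hat\theta .
\]
Now $\theta_\phi=1$ for $\phi=\phi_0$, while $\theta_\phi=0$ for
$\phi=v\cdot(\xi\times e_j)$. We conclude that
\begin{equation}\label{e:k1}
  \pa_t\hat\theta=-\kappa_1|\xi|^\zeta\hat\theta,\qquad\pa_t\hat m=0,\qquad
  \kappa_1:=\frac{\kappa_*}{4\|\phi_0\|^2}>0 .
\end{equation}

\subsubsection{The regime $\alpha>6+\beta$}

By Hypothesis~\ref{h:L}, $\lambda\|G-\cP G\|_{-\beta}\leq\|LG\|_\beta$ for
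$G\in\Dom(L)$, and likewise for $L^*$. So the closed operator $L$ has closed
range, and $\ker L=\ker L^*=\cN$. Consequently, for every $F\in X_\beta$ with
$\la F,w\ra=0$ for all $w\in\cN$, there is a unique $G=:L^{-1}F$ such that $LG=F$
and $\cP G=0$.

In this regime $\zeta=2$ and cubic polynomials belong to $X_\beta$, so $\phi$
itself is admissible. By Lemma~\ref{l:flux}, $\cP\hat h_\ve$ does not contribute
to the right-hand side of \eqref{e:weak}. We get
$\ddt\la\hat h_\ve,\phi\ra=-i\la\hat g_\ve,(v\cdot\xi)\phi\ra$, and in the limit
\begin{equation}\label{e:cons}
  \ddt\la\hat h,\phi\ra=-i\la\hat g,(v\cdot\xi)\phi\ra .
\end{equation}
To identify $g$, take a compactly supported $\psi\in\Dom(L^*)$. Since $L\cP=0$,
\eqref{e:weak} becomes
\[
  \ve\ddt\la\hat h_\ve,\psi\ra
  =\la\hat g_\ve,L^*\psi\ra-i\la\hat h_\ve,(v\cdot\xi)\psi\ra .
\]
In the limit, $\la\hat g,L^*\psi\ra=\la i(v\cdot\xi)\hat h,\psi\ra$ for almost
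every $(t,\xi)$. A countable family of such $\psi$ is dense in $\Dom(L^*)$ for
the graph norm, and $L^{**}=L$. Hence
$\hat g=iL^{-1}\big((v\cdot\xi)\hat h\big)$, and \eqref{e:cons} turns into
\[
  \ddt\la\hat h,\phi\ra=-D_\xi(\hat h,\phi),\qquad
  D_\xi(w,w'):=-\big\la L^{-1}\big((v\cdot\xi)w\big),(v\cdot\xi)w'\big\ra .
\]
The form $D_\xi$ is well defined on $\cN_\xi$ by Lemma~\ref{l:flux}.

It remains to diagonalise $D_\xi$. By rotation invariance we may take
$\xi=|\xi|e_1$. Then $\phi_0,v_2,v_3$ is a basis of $\cN_\xi$, orthogonal in
$X_0$. The half-turns about $e_1$ and $e_2$ multiply $v_1\phi_0$, $v_1v_2$ and
$v_1v_3$ by the signs $(+,-)$, $(-,-)$ and $(-,+)$ respectively. These pairs are
distinct and $L^{-1}$ commutes with rotations, so $D_\xi$ is diagonal in this
basis. A quarter-turn about $e_1$ shows that $D_\xi(v_2,v_2)=D_\xi(v_3,v_3)$.
Therefore $\pa_t\hat\theta=-\kappa_2|\xi|^2\hat\theta$ and
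$\pa_t\hat m=-\mu|\xi|^2\hat m$, with
\begin{equation}\label{e:k2}
  \kappa_2:=-\frac{\la L^{-1}(v_1\phi_0),v_1\phi_0\ra}{\|\phi_0\|^2},\qquad
  \mu:=-\frac{\la L^{-1}(v_1v_2),v_1v_2\ra}{\|v_2\|^2}.
\end{equation}
Both constants are real because $L$ is real, and positive by coercivity.

\medskip
In both regimes $\hat\theta$ and $\hat m$ solve, for almost every $\xi$, linear
ordinary differential equations with the data \eqref{e:init}. The limit $h$ is
thus independent of the subsequence, and the whole family converges. This proves
Theorem~\ref{t:main}. \qed

\section{The role of the decomposition}\label{s:example}

This section justifies Remark~\ref{r:corr}(i) and is not part of the proof. Let
$\beta=0$ and $5<\alpha<6$, and let $\cM$ be any equilibrium as in
Hypothesis~\ref{h:M}. Define
\[
  \nu(v)=2+\sin\log\log(3+|v|^2),\qquad L=\nu(\Pi-1),
\]
where $\Pi$ is the orthogonal projection of $L^2(\nu\cM\dd v)$ onto $\cN$. This
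operator is bounded and self-adjoint on $X_0$, so \eqref{e:kin} is well posed. It
is real, commutes with rotations and vanishes on $\cN$. Since $\nu\geq1$,
\[
  -\la Lh,h\ra=\int_{\R^3}\nu|h-\Pi h|^2\cM\dd v\geq\|h-\cP h\|^2 ,
\]
so Hypothesis~\ref{h:L} holds.

The amplitude estimates of \cite[Hypothesis~3]{BKM} hold as well. If $w\in\cN$
has degree $k$ and $0\leq\chi_R\leq1$ equals $1$ for $|v|\leq R$, then
$\|L(w\chi_R)\|=\|L(w(1-\chi_R))\|\lesssim R^{k-\alpha/2}$. If
$|r|\lesssim|v|^k$ and $r$ is supported in $R\leq|v|\leq4R$, then
$\|Lr\|\lesssim\|r\|\lesssim R^{k-\alpha/2}$.

The operator $K=\nu\Pi$ has finite rank and $1\leq\nu\leq3$, but $\nu$ has no
limit at infinity. For each $\ell\in\{1,3\}$, choose $R_n\to\infty$ with
$\nu(R_ne_1)=\ell$. For every $u\neq0$,
\[
  \log\log(3+R_n^2|u|^2)-\log\log(3+R_n^2)\to0,
  \qquad\text{hence}\qquad\nu(R_nu)\to\ell .
\]
This pointwise limit and the two-sided bound are the only properties of $\nu$
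that our proof uses. The conclusion of Theorem~\ref{t:main} therefore holds along
$\ve_n=1/R_n$, with $\nu_\infty=\ell$. By \eqref{e:kstar}, the two values of
$\kappa_1$ differ by the factor $3^{1-\zeta}\neq1$. For any fixed initial datum
with $\theta_I\neq0$, the family $h_\ve$ thus has two distinct weak limit points
and does not converge.

\end{document}
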